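\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\A}{{\cal A}}
\newcommand{\tr}{\mathop{\rm tr}}

\begin{document}

\title{Failure of quasi-continuity in nonlinear potential theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether the quasi-continuity theorem of Cartan, and of Bedford and Taylor, extends to convex fully nonlinear elliptic operators. Composing the r\'eduite with the Lebesgue measure, we show that it does not, for any capacity whose null sets are polar. It fails for the plurisubharmonic functions of Lagrangian, special Lagrangian, associative, coassociative and Cayley geometry. It fails for real, complex and quaternionic $k$-plurisubharmonic functions in $m$ variables whenever $2\le k\le m-1$. For uniformly elliptic Bellman operators, it holds exactly when the equation is linear or all locally bounded supersolutions are continuous.
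\end{abstract}

\section{Introduction}

J. Bion-Nadal and M. Kervarec \cite{BNK1} discovered that a weakly compact set of probability measures, dominated or not, hides a single probability measure $P$ which determines the elements of the space $L^1(c)$ of quasi-continuous functions. In \cite{BNK2} they study a conditional risk measure through its composition with $E_P$, and they paste models by means of their densities with respect to $P$. Here we define a capacity by a similar composition, and study a question of potential theory: are superharmonic functions quasi-continuous?

For the Laplacian the answer is yes, by a theorem of H. Cartan \cite{Ca}. In several complex variables, E. Bedford and B. A. Taylor \cite{BT} constructed a capacity with the two properties on which pluripotential theory rests:
\begin{itemize}
\item[(a)] every plurisubharmonic function has a continuous restriction to the complement of an open set of arbitrarily small capacity;
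\item[(b)] every set of outer capacity zero is polar.
\end{itemize}
The difficulty is to have both at once. This has been achieved for real Hessian operators by N. Trudinger and X.-J. Wang \cite{TW} and D. Labutin \cite{La1}. It has been achieved for complex Hessian operators by A. Sadullaev and B. Abdullaev \cite{SA} and, on Hermitian manifolds, by S. Ko\l odziej and N. C. Nguyen \cite{KN}. The quaternionic Monge-Amp\`ere operator is treated in \cite{WZ} and \cite{Wa}. All these theories rely on integration by parts.

F. R. Harvey and H. B. Lawson \cite{HL2}, \cite{HL4} have attached plurisubharmonic functions to every calibration, and more generally to every family of planes. Their framework contains the $(m-1)$-plurisubharmonic functions on $\C^m$ used by V. Tosatti and B. Weinkove \cite{ToW}. They prove in \cite{HL3} that closed sets of zero Riesz capacity, of a suitable order, are polar and removable. Singular sets for uniformly elliptic equations are studied in \cite{La2} and \cite{ASS}. No comparable integration by parts is available in these settings, and S. Dinew \cite{Di} discusses the resulting difficulties for complex $k$-plurisubharmonic functions. To our knowledge, the existence of a capacity with properties (a) and (b) had not been decided for any of these geometries, nor for Pucci's operator.

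Our purpose is to prove that no such capacity exists. For each geometry named in the abstract, we construct one locally bounded plurisubharmonic function which violates (a) for every capacity satisfying (b). For uniformly elliptic Bellman operators we obtain a necessary and sufficient condition. We do not classify all degenerate operators.

The method is the following. The r\'eduite is, up to sign, a sublinear conditional risk measure, and its hidden probability measure is the normalized Lebesgue measure $\lambda$. Their composition is a capacity $c$. The measure $\lambda$ determines $L^1(c)$, but a set of very small $\lambda$-measure may have a large capacity. This leaves room for infinitely many disjoint sets of large capacity, on all of which we raise a single superharmonic function. This construction borrows two ideas. The first is that of many small balls of critical radius, as in D. Cioranescu and F. Murat \cite{CM} and, for viscosity solutions, L. Caffarelli and K. Lee \cite{CL}. The second is the use of widely separated frequencies to create singular boundary behaviour, as in L. Modica and S. Mortola \cite{MM} and T. Wolff \cite{Wo}.

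Here is the plan. Section 2 introduces the capacity and identifies its hidden probability measure. Section 3 gives a criterion, in terms of $c$ alone, for the failure of quasi-continuity with respect to every capacity satisfying (b). We verify it for families of planes in Section 4 and for uniformly elliptic operators in Section 5. Section 6 is devoted to examples.

\section{Superharmonic functions and their capacity}

\subsection{Superharmonic functions}

Let $n\ge 2$. Let $\A$ be a compact convex set of non zero, non negative symmetric $n\times n$ matrices, containing a multiple of the identity $I$. A linear change of variables reduces to this case as soon as $\A$ contains a positive definite matrix. Put $G(M)=\max_{A\in\A}\tr(AM)$.

\begin{definition}
A lower semi-continuous (l.s.c.) function $v$ from an open set to $]-\infty,+\infty]$ is superharmonic if it is not identically $+\infty$ on any component and satisfies $G(D^2v)\le 0$ in the viscosity sense. A set $E$ is polar in a ball $D$ if some superharmonic function on $D$ is infinite on $E\cap D$.
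\end{definition}

Thus $v$ is superharmonic if and only if it is superharmonic in the classical sense for every operator $\tr(AD^2)$ with $A\in\A$ positive definite. The following facts therefore come from the classical theory (see \cite{Ho}, Section 3.2).

\begin{itemize}
\item[(F1)] Superharmonicity is a local property, and concave functions have it. It is preserved by sums, positive multiples, minima, translations, dilations, locally uniform limits and locally integrable increasing limits. The infimum of a family bounded from below is almost everywhere equal to its l.s.c. regularization, which is superharmonic. For $A$ in the cone generated by $\A$, the distribution $-\tr(AD^2v)$ is a non negative measure.
\item[(F2)] Let $v_\epsilon(x)$ be the mean of $v$ on $B(x,\epsilon)$. Then $v_\epsilon$ is continuous and increases to $v$ as $\epsilon\downarrow 0$. Near any compact set, $v$ is an increasing limit of smooth superharmonic functions.
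\item[(F3)] A sequence $w_j\ge0$ of superharmonic functions which is bounded in $L^1$ is bounded in $W^{1,s}_{loc}$ for $1\le s<\frac n{n-1}$. A subsequence converges in $L^1_{loc}$ to a superharmonic function $w$. Along this subsequence, $\liminf w_j(x_j)\ge w(x)$ whenever $x_j\to x$, and $w_j(x_j)\to w(x)$ for some $x_j\to x$.
\item[(F4)] Let $D$ be bounded and open. Let $\Phi\in{\cal C}(\overline D)$ satisfy $G(D^2\Phi)\ge0$ in $D$ in the viscosity sense. If $v$ is superharmonic near $\overline D$ and $v\ge\Phi$ on $\partial D$, then $v\ge\Phi$ in $D$.
\end{itemize}
For (F4), one reduces to smooth $v$ by (F2) and Dini's theorem, and uses $v-\epsilon|x|^2$ as a test function.

The next notion does not refer to any capacity.

\begin{definition}
A real function $v$ is weakly quasi-continuous in a ball $D$ if there are compact sets $F_1,F_2,\dots$ such that every restriction $v_{|F_j}$ is continuous and $D\setminus\bigcup_jF_j$ is polar in $D$.
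\end{definition}

\begin{remark}\label{rem}
Let $C$ be any monotone set function whose null sets are locally polar. Assume that there are open sets $O_j$, with $C(O_j)\to0$, such that $v$ has a continuous restriction to the complement of each $O_j$. Then $\bigcap_jO_j$ is locally polar, so $v$ is weakly quasi-continuous in some ball. Hence a superharmonic function which is weakly quasi-continuous in no ball excludes every capacity with properties {\rm(a)} and {\rm(b)}.
\end{remark}

\subsection{The hidden probability measure}

Let $B$ be the open unit ball and $\lambda$ the normalized Lebesgue measure on $B$. The r\'eduite of a bounded l.s.c. function $f$ is
$$Rf=\inf\{v\;|\;v \text{ superharmonic on } B,\ v\ge f\}.$$
The l.s.c. regularization of $Rf$ majorizes $f$, so $Rf$ is itself superharmonic. It follows that $R$ commutes with bounded increasing limits. Moreover $R$ is monotone and sublinear, and it commutes with the addition of constants. Following \cite{BNK2}, we compose it with $E_\lambda$:
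$$c(f)=E_\lambda(R|f|)\quad\text{for } f\in{\cal C}(\overline B),\qquad c(O)=E_\lambda(R1_O)\quad\text{for } O\subset B \text{ open}.$$
By the Hahn-Banach theorem, $c(f)=\sup_{Q\in{\cal P}}E_Q(|f|)$ for a weakly compact set ${\cal P}$ of probability measures on $\overline B$ which contains $\lambda$. Let $L^1(c)$ be the completion of ${\cal C}(\overline B)$ for $c$.

\begin{proposition}\label{hidden}
\begin{enumerate}
\item The natural map $L^1(c)\to L^1(\lambda)$ is injective. In the language of \cite{BNK1}, $\lambda$ belongs to the canonical $c$-class.
\item If a bounded superharmonic function on $B$ is $\lambda$ a.s. equal to an element of $L^1(c)$, then it is weakly quasi-continuous in $B$.
\end{enumerate}
\end{proposition}
{\bf Proof}
1. For $0<\delta\le\frac12$ put $T_\delta f(x)=\int f((1-\delta)x+\delta y)\lambda(dy)$. For $f\in{\cal C}(\overline B)$, the function $T_\delta R|f|$ is superharmonic on $B$ and majorizes $|T_\delta f|$. Therefore
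$$c(T_\delta f)\le E_\lambda(T_\delta R|f|)\le(1-\delta)^{-n}c(f).$$
As $T_\delta f\to f$ uniformly, $T_\delta$ extends to $L^1(c)$ and $T_\delta X\to X$ for every $X\in L^1(c)$. On the other hand $\|T_\delta f\|_\infty\le\delta^{-n}E_\lambda(|f|)$. So $T_\delta X$ depends only on the class of $X$ in $L^1(\lambda)$, and the same is true of $X$.

2. Let $v$ be such a function. By the first part there are $\delta_j\to0$ such that the continuous functions $f_j=T_{\delta_j}v$ satisfy $\sum_j2^jc(f_{j+1}-f_j)<\infty$. Then $u=\sum_j2^jR|f_{j+1}-f_j|$ is superharmonic, and $f_j$ converges uniformly on each of the relatively closed sets $\{u\le k\}$. As $v$ is l.s.c. and $v_\epsilon\le v$, every point is a Lebesgue point of $v$. Hence the limit of $f_j$ is $v$.
\hfill $\square$

\section{A criterion for the failure of quasi-continuity}

\begin{definition}
Let $\psi:\R^n\to\R$ be concave and let $h>0$. A spike on the ball $B(z,\eta)$ is a function $b$ on $\R^n$, null outside this ball, such that $\psi+b$ is superharmonic and
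$$-\sqrt\eta\le b\le h\ \text{ everywhere},\qquad b\le h/4\ \text{ outside } B(z,\eta/8).$$
The top of the spike is the interior of $\{b=h\}$.
\end{definition}

\begin{definition}
$\A$ satisfies condition {\rm(S)} if there are $\psi$, $h$, a constant $c_0>0$, and for each $k\ge1$ a finite family of spikes on balls of radius $\eta_k\le2^{-k}$, such that
\begin{itemize}
\item the closures of all the balls, for all $k$, are pairwise disjoint and contained in $B$;
\item the union $K_k$ of the tops of the $k$-th family satisfies $c(K_k)\ge c_0$.
\end{itemize}
\end{definition}

In this section we assume (S).

\begin{lemma}\label{lemV}
There is a locally bounded superharmonic function $V$ on $\R^n$ such that $V-V_\epsilon\ge h/2$ on $K_k$ whenever $\eta_k\le2\epsilon$.
\end{lemma}
{\bf Proof}
Let $b^k$ be the sum of the spikes of the $k$-th family. Put $b=\sum_kb^k$ and $V=\psi+b$. The closed balls are disjoint, so the functions
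$$\psi+\sum_{k\le m}b^k-\sum_{k>m}\sqrt{\eta_k}$$
are superharmonic. They increase to $V$, which is thus superharmonic and locally bounded.

Let $x\in K_k$ with $\eta_k\le 2\epsilon$. Consider one of the balls $B(z,\eta)$ such that $B(z,\eta/8)$ meets $B(x,\epsilon)$. Either it contains $x$ and $\eta=\eta_k$, or $\eta\le|x-z|\le\epsilon+\eta/8$. In both cases $\eta\le2\epsilon$, so $B(z,\eta)\subset B(x,4\epsilon)$. By disjointness, the balls $B(z,\eta/8)$ cover a proportion at most $4^n8^{-n}\le\frac14$ of $B(x,\epsilon)$. Therefore $b_\epsilon(x)\le h/2$. As $b(x)=h$ and $\psi\ge\psi_\epsilon$, the result follows.
\hfill $\square$
\medskip

Enumerate the balls $B_i=B(z_i,r_i)$ with rational center and radius, and put
\begin{equation}\label{defv}
v(x)=\sum_ia_iV\Big(\frac{x-z_i}{r_i}\Big),
\end{equation}
where the $a_i>0$ are so small that the series converges locally uniformly. The function $v$ is locally bounded and superharmonic. We show that $c$ does not notice the removal of a compact set on which $v$ is continuous.

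\begin{lemma}\label{lem01}
Let $O\subset B$ be open and let $F$ be a compact set such that $v_{|F}$ is continuous. Then $c(O\setminus F)=c(O)$.
\end{lemma}
{\bf Proof}
For $s,\epsilon>0$, consider the open set $U(s,\epsilon)=\{v-v_\epsilon>s\}$. Every term of (\ref{defv}) contributes a non negative amount to $v-v_\epsilon$. Let $s<a_ih/2$. By Lemma \ref{lemV}, for every $\epsilon$ the set $U(s,\epsilon)$ contains $z_i+r_iK_k$ for large $k$.

Consequently, let $u\ge0$ be superharmonic on $B_i$ with $u\ge1$ on $B_i\cap U(s,\epsilon)$. Its mean on $B_i$ is at least $c_0$, and by (F2) so is its mean on $B(z_i,r_i/2)$. The mean value inequality on $B(x,3r_i/4)$ then gives
\begin{equation}\label{c1}
u(x)\ge c_1=(2/3)^nc_0\qquad\text{for } x\in B(z_i,r_i/4).
\end{equation}

Put $w_{s,\epsilon}=R1_{O\cap U(s,\epsilon)}$. It decreases as $\epsilon\downarrow0$ and increases as $s\downarrow0$. Let $w_s$ be the l.s.c. regularization of $\inf_\epsilon w_{s,\epsilon}$, and let $w=\sup_sw_s$. Then $w$ is superharmonic, $0\le w\le1$, and by (F1)
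$$E_\lambda(w)=\sup_s\inf_\epsilon c(O\cap U(s,\epsilon)).$$
By Dini's theorem, for each $s$ the set $U(s,\epsilon)$ is disjoint from $F$ when $\epsilon$ is small. Hence $E_\lambda(w)\le c(O\setminus F)$. It remains to prove that $w=1$ on $O$, for then $c(O)\le E_\lambda(w)$.

Let $x\in O$ and $m<w(x)$. There are $s_0$ and $B_i\subset O$ such that $x\in B(z_i,r_i/4)$ and $w_{s_0}>m$ on $B_i$. Fix $s<\min(s_0,a_ih/2)$. For every $\epsilon$, inequality (\ref{c1}) applies to $u=(w_{s,\epsilon}-m)/(1-m)$. Thus $w_s\ge m+c_1(1-m)$ on $B(z_i,r_i/4)$, and in particular $w(x)\ge m+c_1(1-m)$. Letting $m\uparrow w(x)$, we get $w(x)=1$.
\hfill $\square$

\begin{theorem}\label{crit}
If $\A$ satisfies {\rm(S)}, there is a locally bounded superharmonic function on $\R^n$ which is weakly quasi-continuous in no ball. Its restriction to $B$ is not $\lambda$ a.s. equal to any element of $L^1(c)$.
\end{theorem}
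{\bf Proof}
Suppose that the function $v$ of (\ref{defv}) is weakly quasi-continuous in a ball $D$. Let $F_j$ be the corresponding compact sets, and let $u$ be superharmonic on $D$ and infinite outside $\bigcup_jF_j$. Rational translations and dilations preserve the form (\ref{defv}), so we may assume that $\overline B\subset D$. Adding a constant, we may assume that $u\ge0$ on $B$.

Put $O_0=B$, so that $c(O_0)=1$. We use Lemma \ref{lem01} and the continuity of $c$ along increasing sequences of open sets. They give inductively open sets $O_j$ with
$$\overline O_j\subset O_{j-1}\setminus F_j,\qquad c(O_j)>\tfrac12 .$$
The function $u$ is infinite on $\bigcap_j\overline O_j$. By compactness, for every $T>0$ the open set $\{u>T\}$ contains some $O_j$. Thus $E_\lambda(u)\ge T/2$ for every $T$, which contradicts the local integrability of $u$. The last assertion follows from Proposition \ref{hidden}.
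\hfill $\square$

\section{Plurisubharmonic functions of a family of planes}

Let $\GG$ be a compact set of $p$-dimensional subspaces of $\R^n$, with $2\le p\le n$. Denote by $P_\xi$ the orthogonal projection on $\xi$. In this section $\A$ is the convex hull of $\{P_\xi,\ \xi\in\GG\}$, still assumed to contain a multiple of $I$. Then $v$ is superharmonic exactly when $-v$ is $\GG$-plurisubharmonic in the sense of Harvey and Lawson.

\begin{lemma}\label{barrier}
Let $Y$ be a subspace of $\R^n$ and let $q\ge1$. Assume that every unit vector of $Y$ lies in some $\xi\in\GG$ with $\tr(P_\xi P_Y)\le q$. Let $0<r<\ell$, and let $Z$ be a lattice of $Y$ such that $d(x)={\rm dist}(P_Yx,Z)<\ell$ for all $x$. Let $u\ge0$ be superharmonic near $\overline B(x_0,\delta)$, with $u\ge1$ on $\overline B(x_0,\delta)\cap\{d\le r\}$. Then
$$u(x_0)\ge1-\frac{3p}{\delta^2}\,\ell^q\int_r^\ell s^{1-q}ds .$$
\end{lemma}
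{\bf Proof}
By (F2) and Dini's theorem we may assume that $u$ is smooth. Let $f=0$ on $[0,r]$ and
$$f(t)=\frac{3p}{\delta^2}\int_r^ts^{1-q}(\ell^q-s^q)\,ds\qquad\text{on } [r,\ell].$$
On $]r,\ell[$ we have $f'\ge0$ and $f''+(q-1)f'/t=-3pq/\delta^2$. It is enough to prove that the minimum of $u+\delta^{-2}|x-x_0|^2+f(d)$ on the closed ball is at least $1$.

Suppose not. The minimum is then attained at an interior point $x_1$ with $t=d(x_1)>r$. Write $P_Yx_1=z+te$ with $z\in Z$ and $|e|=1$. As $f$ is non decreasing, the function $u+\delta^{-2}|x-x_0|^2+f(|P_Yx-z|)$ also has a local minimum at $x_1$. Let $\xi$ be the plane given by the hypothesis for $e$. The trace on $\xi$ of the Hessian of this function at $x_1$ is at most
$$\frac{2p}{\delta^2}+f''(t)+\big(\tr(P_\xi P_Y)-1\big)\frac{f'(t)}t\le\frac{2p-3pq}{\delta^2}<0 .$$
This is a contradiction.
\hfill $\square$

\begin{theorem}\label{planes}
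Let $2\le p\le n-1$. Assume that there is $L\in\GG$ such that every vector orthogonal to $L$ lies in some $\xi\in\GG$ with $\xi\cap L\ne\{0\}$. Then there is a locally bounded $\GG$-plurisubharmonic function on $\R^n$ which is weakly quasi-continuous in no ball.
\end{theorem}
{\bf Proof}
We verify (S) with $\psi=-|x|^2/2$, and with $h$ defined by $192\,p\,(2p)^p\,2^{p-2}h=\frac14$.

{\it First step: the spikes.} Put $\beta(t)=\int_t^\eta s^{1-p}(\eta^p-s^p)ds$ for $t\le\eta$, and $\beta(t)=0$ for $t\ge\eta$. On $B(z,\eta)$, the function $\psi+\beta(|x-z|)$ is the sum of an affine function and of the Riesz kernel $\eta^p\int_{|x-z|}^\eta s^{1-p}ds$. At the point $z+te$, with $|e|=1$, the Hessian of this kernel has trace $p\eta^pt^{-p}(|P_\xi e|^2-1)\le0$ on every $p$-plane $\xi$ (compare \cite{HL2}). As $\beta(\eta)=\beta'(\eta)=0$, the function $\psi+\beta(|x-z|)$ is locally $C^{1,1}$ and superharmonic outside $z$. Moreover $\beta(0)=+\infty$ and $\beta(\eta/8)=O(\eta^2)$. So for small $\eta$
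$$b=\min\big(h,\beta(|x-z|)\big)$$
is a spike. Its top is $B(z,2r)$, where $r$ is defined by $\beta(2r)=h$. Notice that $r/\eta\to0$ as $\eta\to0$.

The definition of $r$ gives $\eta^p\int_{2r}^\eta s^{1-p}ds\le h+\eta^2$. It follows that for every fixed $a\ge1$
\begin{equation}\label{radii}
\limsup_{\eta\to0}\ \eta^p\int_r^{a\eta}s^{1-p}ds\le2^{p-2}h,
\qquad
\lim_{\eta\to0}\ \eta^{p-1}\int_r^{a\eta}s^{2-p}ds=0 .
\end{equation}
For the first relation, change $s$ into $2s$. For the second, cut the integral at $\epsilon\eta$. The lower part is at most $\epsilon$ times the first expression, and the upper part is $O(\eta^2)$.

{\it Second step: sparse rows of spikes have a large capacity.} Write $x=(x',y)\in L\times L^\perp=\R^p\times\R^{n-p}$. Let $\omega$ be an open subset of $\omega_1=\{|y|<\frac12\}$ and let $N\ge3$. Place a spike at each point $z$ of $3\eta\Z^p\times N\eta\Z^{n-p}$ such that $\overline B(z,\eta)\subset\{|x'|<\frac12\}\times\omega$. Let $K$ be the union of the tops, and let $w=R1_K$. We claim that, whatever $N$,
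\begin{equation}\label{rows}
\liminf_{\eta\to0}c(K)\ge\tfrac12\,\lambda\big(\{|x'|<\tfrac14\}\times\omega\big).
\end{equation}

Let $y$ lie in a fixed compact subset of $\omega$, at distance at most $r$ from $N\eta\Z^{n-p}$. By (F2), $w(\cdot,y)$ is superharmonic for the Laplacian of $\R^p$. For small $\eta$, it equals $1$ at the points of $\{|x'|\le\frac38\}$ at distance at most $r$ from $3\eta\Z^p$. Apply Lemma \ref{barrier} in $\R^p$, with the single plane $Y=\R^p$, $q=p$, $\ell=2p\eta$ and $\delta=\frac18$. By (\ref{radii}) and the choice of $h$, for small $\eta$ and all such $y$,
$$w(x',y)\ge\tfrac12\qquad\text{if } |x'|\le\tfrac14 .$$

Now fix a ball $\overline B(x_0,\delta)\subset\{|x'|<\frac14\}\times\omega$. If $\xi\cap L\neq\{0\}$, then $\tr(P_\xi P_{L^\perp})\le p-1$. So Lemma \ref{barrier} applies in $\R^n$ to $u=2w$, with $Y=L^\perp$, $Z=N\eta\Z^{n-p}$, $q=p-1$ and $\ell=nN\eta$. The second relation in (\ref{radii}) gives $\liminf_{\eta\to0}w(x_0)\ge\frac12$. As $c(K)=E_\lambda(w)$, Fatou's lemma proves (\ref{rows}).

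{\it Last step: infinitely many disjoint families.} Denote by $|\omega|$ the Lebesgue measure of $\omega$. Suppose that we have an open set $\omega_k\subset\omega_1$ with $|\omega_k|>\frac12|\omega_1|$. Choose $N\geq3$ such that $|\omega_k|-(4/N)^{n-p}>\frac12|\omega_1|$. Apply the second step to $\omega_k$, with $\eta_k\le\min(2^{-k},1/N)$ small enough. We get a family of spikes with
$$c(K_k)\ge c_0=\tfrac14\,\lambda\big(\{|x'|<\tfrac14\}\times\omega_1\big).$$
The projection on $L^\perp$ of its closed balls is compact and has measure at most $(4/N)^{n-p}$. Remove it from $\omega_k$ to obtain $\omega_{k+1}$, and continue. This proves (S), and Theorem \ref{crit} gives the result.
\hfill $\square$

\section{Uniformly elliptic operators}

When all the matrices of $\A$ are positive definite, there is no plane along which to align the spikes. We place them instead on a hyperplane where $\psi$ has a ridge.

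In Sections 5.1 and 5.2 we assume that the matrices of $\A$ are positive definite and not all proportional. Choose coordinates in which two non proportional elements of $\A$ are $I\pm M'$, with $M'$ diagonal and $M'_{11}\ne M'_{nn}$. Let $M$ be a small non zero multiple of $M'-M'_{nn}I$. Then
\begin{equation}\label{M}
M \text{ is diagonal},\quad M_{11}\ne0=M_{nn},\quad I\pm M \text{ lie in the cone generated by } \A .
\end{equation}
Let $\Sigma=\{x_n=0\}$, let $\sigma$ be the Lebesgue measure on $\Sigma$, and let $\Sigma_0=\Sigma\cap B(0,\frac12)$.

\subsection{A sublinear functional on the hyperplane}

For $\kappa\ge0$ continuous with compact support in $\Sigma_0$, put
$$\rho(\kappa)=\inf\{E_\lambda(w)\;|\;w\ge0 \text{ superharmonic on } B,\ -\Delta w\ge\kappa\sigma\}.$$
This functional is positively homogeneous. Multiples of $1-|x_n|$ show that $\rho(\kappa)\le\|\kappa\|_\infty$. If $\kappa\ne0$ then $\rho(\kappa)>0$, because every admissible $w$ majorizes the Green potential of $\kappa\sigma$.

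The next lemma is a stability property for $\rho$: one may multiply by a rapidly oscillating density with respect to $\sigma$. On $\T=\R/2\pi\Z$, put $\pi_t(d\theta)=(1+t\cos\theta)\frac{d\theta}{2\pi}$.

\begin{lemma}\label{paste}
There is $t_0\in\,]0,1[$ with the following property. Let $|t|\le t_0$, and let $F\ge0$ be continuous with compact support in $\Sigma_0\times\T$. Put $F_N(x)=F(x,Nx_1)$ and $\overline F(x)=\int F(x,\theta)\pi_t(d\theta)$. Then
$$\liminf_{N\to\infty}\rho(F_N)\ge\rho(\overline F).$$
\end{lemma}
{\bf Proof}
Fix $g\in{\cal C}_c^\infty(\R)$ equal to $\cosh$ near $0$, and consider the matrix field
$$H_N(x)=t\cos(Nx_1)\Big(g(Nx_n)\,I+\frac{(g''-g)(Nx_n)}{M_{11}}\,M\Big).$$
By (\ref{M}), $\sum_{i,j}\partial_i\partial_j(H_N)_{ij}=0$. Choose $t_0$ so small that $I+H_N$ is a combination of $I+M$ and $I-M$ with smooth non negative coefficients.

Let $w_N$ be admissible for $F_N$, with $E_\lambda(w_N)\le\rho(F_N)+\frac1N$. Then $-\tr((I+H_N)D^2w_N)$ is a non negative measure. Near $\Sigma$ it equals $-(1+t\cos(Nx_1)\cosh(Nx_n))\Delta w_N$. Hence
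\begin{equation}\label{ineqN}
-\Delta w_N-\tr(H_ND^2w_N)\ge(1+t\cos Nx_1)\,F_N\,\sigma .
\end{equation}
Take a subsequence which realizes the lower limit and along which $w_N\to w$ as in (F3). For $\chi\in{\cal C}_c^\infty(B)$, integration by parts gives
$$\langle\tr(H_ND^2w_N),\chi\rangle=-\int\big(w_N\tr(H_ND^2\chi)+2H_N\nabla w_N\cdot\nabla\chi\big)dx .$$
This tends to $0$. Indeed $H_N$ is bounded and supported in a slab of width $O(1/N)$, and $w_N$ is bounded in $W^{1,s}_{loc}$ for some $s>1$. The right side of (\ref{ineqN}) converges weakly to $\overline F\sigma$. Thus $w$ is admissible for $\overline F$, and we conclude by Fatou's lemma.
\hfill $\square$

\begin{proposition}\label{disjoint}
There are $\rho_0>0$, pairwise disjoint open subsets $S_1,S_2,\dots$ of $\Sigma_0$, and continuous functions $0\le\kappa_k\le1$ with compact support in $S_k$, such that $\rho(\kappa_k)\ge\rho_0$ for all $k$.
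\end{proposition}
{\bf Proof}
We first split a given $\kappa\le 1$ in two. Let $\epsilon>0$. The mean of $\cos\theta$ under $\pi_{\pm t_0}$ is $\pm t_0/2$. By the law of large numbers, there are $J$ and continuous functions $f^\pm:\T^J\to[0,1]$ with disjoint supports such that $\int f^\pm d\pi_{\pm t_0}^{\otimes J}\ge1-\epsilon$. Let $f_j^\pm(\theta_1,\dots,\theta_j)$ be the integral of $f^\pm$ in its last $J-j$ variables with respect to $\pi_{\pm t_0}$. By Lemma \ref{paste} we can choose successively $N_1,\dots,N_J$ such that the functions
$$\kappa^\pm_j(x)=\kappa(x)f_j^\pm(N_1x_1,\dots,N_jx_1)$$
satisfy $\rho(\kappa_j^\pm)\ge\rho(\kappa_{j-1}^\pm)-\epsilon/J$ for both signs. As $\rho(\kappa_0^\pm)\ge(1-\epsilon)\rho(\kappa)$, we get $\rho(\kappa_J^\pm)\ge\rho(\kappa)-2\epsilon$. The functions $\kappa_J^\pm$ are at most $\kappa$ and have disjoint compact supports.

Now start from any $\kappa\ne0$ with $0\le\kappa\le1$. Split it, keep the first part, split the second part, and so on, with a total loss at most $\rho_0=\rho(\kappa)/2$. At each step, separate the two supports by disjoint open subsets of the open set chosen for the function being split.
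\hfill $\square$

\subsection{Spikes along the hyperplane}

Assume in addition that there is a continuous viscosity solution $\Phi$ of $G(D^2\Phi)=0$ on $\R^n\setminus\{0\}$ which tends to $+\infty$ at $0$. With $\Phi(0)=+\infty$, it is superharmonic on $\R^n$. Subtracting a constant, we have $\Phi\le0$ on $\partial B$. We take $\psi=-|x_n|$ and $h=4$.

For small $\epsilon\in\,]0,1[$ the polynomial $Q=\epsilon(|x|^2-\frac12)-x_n^2$ is superharmonic. We have $Q>\psi$ on $\partial B$, and $Q<\psi$ on a small sphere $\{|x|=r_0\}$. Fix $\tau>0$ so small that $Q+\tau\Phi$ satisfies the same two strict inequalities. Then
$$\Psi=\begin{cases}Q+\tau\Phi&\text{if } |x|\le r_0,\\ \min(\psi,Q+\tau\Phi)&\text{if } r_0\le|x|\le1,\\ \psi&\text{if } |x|\ge1\end{cases}$$
is superharmonic. The function $\Psi-\psi$ is bounded from below, is bounded outside any neighbourhood of $0$, and is at least $\tau\Phi-1$ on $\{|x|\le r_0\}$. Therefore, for $z\in\Sigma$ and small $\eta$,
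$$b(x)=\min\Big(4,\ \eta\,(\Psi-\psi)\Big(\frac{x-z}\eta\Big)\Big)$$
is a spike on $B(z,\eta)$. Its top contains $z+\eta\{x\in B\,|\,\tau\Phi(x)>5/\eta\}$.

Given an open subset $S$ of $\Sigma_0$, place such a spike at each $z\in3\eta\Z^{n-1}\times\{0\}$ with $\overline B(z,\eta)\cap\Sigma\subset S$. Let $K(S,\eta)$ be the union of the tops.

\begin{lemma}\label{ice}
There is $\gamma>0$ such that for every $S$, and every continuous $0\le\kappa\le1$ with compact support in $S$,
$$\liminf_{\eta\to0}c(K(S,\eta))\ge2\gamma\rho(\kappa).$$
\end{lemma}
{\bf Proof}
Put $w_\eta=R1_{K(S,\eta)}$. Take a sequence $\eta\to0$ which realizes the lower limit and along which $w_\eta\to w$ as in (F3). The superharmonic function $\frac15(2+\psi+\sum b)$ majorizes $1_{K(S,\eta)}$ on $B$. So $w_\eta\le\frac25$ outside the small balls, and $w\le\frac25$.

We claim that for small $\gamma$, independent of $S$, the function $w+\gamma|x_n|$ is superharmonic for the Laplacian in $B\setminus(\Sigma\setminus S)$. The claim gives $-\Delta w\ge2\gamma\kappa\sigma$, hence $E_\lambda(w)\ge2\gamma\rho(\kappa)$, which is the result.

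Suppose that the claim fails. Then $w+\gamma|x_n|-\phi$ has a strict local minimum at a point $x_0$ of this open set, for some $\phi$ of class $C^2$ with $\Delta\phi(x_0)>0$. By (F3), the minimum of $w_\eta+\gamma|x_n|-\phi$ on a fixed closed ball around $x_0$ is attained at points $x_\eta\to x_0$ with $w_\eta(x_\eta)\to w(x_0)$. Outside $\Sigma$ the function $|x_n|$ is locally affine. So $x_\eta\in\Sigma$ for small $\eta$, and $x_0\in S$. There is thus a spike whose center $z$ satisfies $|z-x_\eta|\le n\eta$.

Put $m=n+2$ and
$$u(x)=w_\eta(x)-w_\eta(x_\eta)-\nabla\phi(x_\eta)\cdot(x-x_\eta)+2\gamma m\eta .$$
This function is superharmonic. By the minimality of $x_\eta$, we have $u\ge\gamma m\eta-O(\eta^2)\ge0$ on $B(x_\eta,m\eta)$. On the top of the spike at $z$ we have $u\ge\frac35-o(1)\ge\frac12$. Apply (F4) on $D_\eta=\{x\in B\,|\,\tau\Phi(x)<6/\eta\}$. We obtain
$$u(z+\eta x)\ge\frac{\tau\eta}{12}\,\Phi(x)\qquad\text{for } x\in D_\eta .$$
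For small $\eta$, $E_\lambda(\Phi^+1_{D_\eta})\ge a$, where $a>0$ depends only on $\Phi$. The mean value inequality on $B(x_\eta,m\eta)$ now gives
$$2\gamma m\eta=u(x_\eta)\ge\frac{\tau a\eta}{12\,m^n}.$$
This is impossible if $\gamma<\tau a/(24\,m^{n+1})$.
\hfill $\square$

\subsection{Characterization of quasi-continuity}

\begin{theorem}\label{elliptic}
Let $\A$ be a compact convex set of positive definite matrices. Exactly one of the following holds.
\begin{itemize}
\item[i)] The matrices of $\A$ are all proportional, or every locally bounded superharmonic function is continuous.
\item[ii)] There is a locally bounded superharmonic function on $\R^n$ which is weakly quasi-continuous in no ball.
\end{itemize}
\end{theorem}
{\bf Proof}
Both statements are invariant under linear changes of variables. By Cartan's theorem and Remark \ref{rem}, i) excludes ii).

We use the existence theorem for fundamental solutions of \cite{ASS}, which holds for every positively homogeneous uniformly elliptic operator. It gives a continuous viscosity solution $\Phi$ of $G(D^2\Phi)=0$ on $\R^n\setminus\{0\}$ of one of two kinds. Either $\Phi(sx)=\Phi(x)-\log s$ for all $s>0$, or there is $\alpha\ne0$ such that $\Phi(sx)=s^{-\alpha}\Phi(x)$ for all $s>0$ and $\alpha\Phi>0$.

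Suppose that $\alpha<0$. Then $\Phi$ extends continuously by $\Phi(0)=0$, and we may normalize it so that $\Phi\le-1$ on $\partial B$. Let $0\le u\le1$ be superharmonic near $\overline B(x,r)$. By (F4) on the punctured ball, $u(y)\ge u(x)+\Phi((y-x)/r)$ for $y\in B(x,r)$. Exchanging $x$ and $y$, we see that locally bounded superharmonic functions are continuous. So i) holds.

In all other cases $\Phi$ tends to $+\infty$ at $0$. If the matrices of $\A$ are not all proportional, take $S_k$ and $\kappa_k$ from Proposition \ref{disjoint}. Lemma \ref{ice} gives $\eta_k\le2^{-k}$ with $c(K(S_k,\eta_k))\ge\gamma\rho_0$. Closed balls centered on $\Sigma$ are disjoint as soon as their traces on $\Sigma$ are disjoint. Thus (S) holds, and Theorem \ref{crit} gives ii).
\hfill $\square$

\section{Examples}

\subsection{Calibrated geometries and $k$-plurisubharmonic functions}

We refer to \cite{HL1} for the definitions of the calibrated planes.

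\begin{corollary}\label{cor1}
For each of the following families, there is a locally bounded plurisubharmonic function which is not quasi-continuous for any capacity whose null sets are locally polar:
\begin{enumerate}
\item the real, complex or quaternionic $k$-planes of $\R^m$, $\C^m$ or $\mathbb{H}^m$, for $2\le k\le m-1$;
\item the Lagrangian planes of $\C^m$ for $m\ge2$, and the special Lagrangian planes of $\C^m$ for $m\ge3$;
\item the associative planes and the coassociative planes of $\R^7$, and the Cayley planes of $\R^8$.
\end{enumerate}
\end{corollary}
{\bf Proof}
Each family is invariant under a compact group of isometries which is transitive on the unit sphere. Averaging over this group shows that $\A$ contains a multiple of $I$. By Remark \ref{rem}, it remains to verify the hypothesis of Theorem \ref{planes}.

In case 1, any two vectors lie in a plane of the family, which is enough. The same is true in case 3, because $G_2$ and ${\rm Spin}(7)$ are transitive on the orthonormal pairs of $\R^7$ and $\R^8$ respectively.

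In case 2, take $L=\R^m$. A unit vector orthogonal to $L$ can be written $ie_1$, where $(e_j)$ is an orthonormal basis of $L$. It lies in the Lagrangian plane spanned by $ie_1,e_2,\dots,e_m$, which meets $L$. It also lies in the special Lagrangian plane spanned by $ie_1,-ie_2,e_3,\dots,e_m$, which meets $L$ when $m\ge3$.
\hfill $\square$

\begin{remark}
The ranges of $k$ and $m$ are sharp. Real $1$-plurisubharmonic functions are convex. Complex and quaternionic ones are quasi-continuous by \cite{BT} and \cite{WZ}. The case $k=m$ is Cartan's theorem. The Lagrangian planes of $\C$ are the real lines, and the special Lagrangian planes of $\C^2$ are the complex lines of another complex structure.
\end{remark}

\subsection{Uncertain volatility and Pucci's operator}

Let $0<a\le b$ and $\A=\{A\,|\,aI\le A\le bI\}$. Then $G$ is Pucci's maximal operator. Up to a factor $2$, it is the generator of the $G$-Brownian motion whose covariance is only known to lie between $aI$ and $bI$.

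\begin{corollary}
Pucci's maximal operator on $\R^n$ has a locally bounded supersolution which is weakly quasi-continuous in no ball if and only if $1<b/a\le n-1$.
\end{corollary}
{\bf Proof}
Put $\alpha=(n-1)\frac ab-1$. A direct computation shows that $\Phi=\alpha^{-1}|x|^{-\alpha}$, or $\Phi=-\log|x|$ if $\alpha=0$, solves $G(D^2\Phi)=0$ outside the origin. It tends to $+\infty$ at $0$ exactly when $b/a\le n-1$. The result follows from Theorem \ref{elliptic} and its proof.
\hfill $\square$

\end{document}
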